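\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{On minimal subsets of the plane for all the potential classes of Borel sets.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bG}{{\bf\Gamma}}
\newcommand{\bL}{{\bf\Lambda}}
\newcommand{\bT}{{\bf\Theta}}
\newcommand{\bD}{{\bf D}}
\newcommand{\cG}{\check{\bf\Gamma}}
\newcommand{\cL}{\check{\bf\Lambda}}
\newcommand{\cD}{\check{\bf D}}
\newcommand{\boraone}{{\bf\Sigma}^{0}_{1}}
\newcommand{\bormone}{{\bf\Pi}^{0}_{1}}
\newcommand{\borone}{{\bf\Delta}^{0}_{1}}
\newcommand{\boraxi}{{\bf\Sigma}^{0}_{\xi}}
\newcommand{\bormxi}{{\bf\Pi}^{0}_{\xi}}
\newcommand{\borxi}{{\bf\Delta}^{0}_{\xi}}
\newcommand{\pot}{\mathrm{pot}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\pf}{\noindent{\bf Proof.} }
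\newcommand{\eop}{\hfill$\square$\bigskip}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\maketitle

\noindent{\footnotesize{\bf Abstract.} Lecomte built a perfect antichain of Borel subsets of the plane which are minimal among the non-potentially closed sets. We determine the classes for which such an antichain exists. Let $\bG$ be any class of Borel sets closed under continuous pre-images, other than the class of all Borel sets. If $\bG$ only contains clopen sets, then the Borel sets which are not potentially in $\bG$ have a finite basis. In every other case there is a perfect antichain of minimal sets, and there is no antichain basis. This applies in particular to all the Borel classes of rank at least two and to all the Wadge classes above the clopen sets. We also get perfect antichains of minimal graphs and of minimal partial orders.}

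\section{Introduction.}

We use the descriptive set theoretic notation of [K]. In this paper, a {\it class} is a nonempty collection $\bG$ of Borel subsets of zero-dimensional Polish spaces, closed under continuous pre-images. Its {\it dual} is $\cG:=\{\neg A\mid A\in\bG\}$. The sets continuously reducible to a fixed Borel subset of $\omega^\omega$ form a {\it Wadge class}. Examples of non self-dual Wadge classes are $\boraxi$, $\bormxi$ and, for $n\geq 1$, the class $\bD_n$ of sets
$$(C_1\setminus C_2)\cup(C_3\setminus C_4)\cup\ldots,$$
where $C_1\supseteq\ldots\supseteq C_n$ are closed and $C_l=\emptyset$ if $l>n$. So $\bD_1=\bormone$ and $\bD_2=D_2(\boraone)$. The following invariant of Borel reducibility comes from [Lo].

\begin{defi} (Louveau) A Borel subset $B$ of a product $X\times Y$ of Polish spaces is $\pot(\bG)$ if $B$ is in $\bG$ for the product of some finer zero-dimensional Polish topologies on $X$ and $Y$.\end{defi}

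Given Borel sets $A\subseteq X\times Y$ and $A'\subseteq X'\times Y'$, we write $A\leq^r_BA'$ if $A=(u\times v)^{-1}(A')$ for some Borel maps $u:X\to X'$ and $v:Y\to Y'$. The index $c$ replaces $B$ when $u,v$ are continuous, and $\sqsubseteq$ replaces $\leq$ when they are one-to-one. This gives four {\it rectangular} quasi-orders. For relations, the requirement $u=v$ gives four {\it square} quasi-orders $\leq_B,\leq_c,\sqsubseteq_B,\sqsubseteq_c$. A {\it basis} for a collection of sets is a subcollection having an element below each set of the collection. A {\it perfect antichain} is a family $(A_\alpha)_{\alpha\in2^\omega}$ of pairwise incomparable sets such that $\{(\alpha,x,y)\mid(x,y)\in A_\alpha\}$ is Borel.\bigskip

\noindent$\bullet$ Let $\Delta(2^\omega)$ be the diagonal, and $L_0:=\{(x,y)\in2^\omega\times2^\omega\mid x<_{\rm lex}y\}$. Our starting point is part (a) of the next result (see Theorems 4 and 5 in [L2], and the remarks in Section 4 of that paper; part (b) goes back to [L1]).

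\begin{thm}\label{old} (Lecomte) (a) There is a family of $\bD_2$ subsets of $2^\omega\times2^\omega$ with countable sections which, for each rectangular quasi-order, is a perfect antichain of sets minimal among the non-$\pot(\bormone)$ Borel sets.\smallskip

\noindent(b) Every $\pot(\cD_2)$ set which is not $\pot(\bormone)$ is $\sqsubseteq^r_c$-above $\neg\Delta(2^\omega)$ or $L_0$. These two sets are $\leq^r_B$-minimal among the non-$\pot(\bormone)$ Borel sets.\end{thm}

This was complemented in [L-M].

\begin{thm}\label{LM} (Lecomte, Miller) The non-$\pot(\bormone)$ Borel sets have no $\leq^r_B$-antichain basis.\end{thm}

\noindent$\bullet$ For higher classes, there are tests which give a reduction on a closed subset of the product: see [L3] for the Borel classes, and [L4] for the Wadge classes. Debs showed that the test for $\bormxi$ cannot be turned into a reduction on the whole product (see [L3]). Reductions on the whole product are studied in [L5], for the non self-dual Borel classes. It is proved there that the non-$\pot(\bG)$ Borel relations whose closure has acyclic symmetrization have a finite $\sqsubseteq_c$-antichain basis, and that there is no minimum under some weaker assumptions. We are not aware of an earlier infinite antichain of minimal sets for a class going beyond $\bD_2$ and $\cD_2$. Our main result settles the question for all the classes.

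\begin{thm}\label{main} Let $\bG$ be a class which omits some Borel set.\smallskip

\noindent(a) If $\bG\subseteq\borone$, then the non-$\pot(\bG)$ Borel sets have a finite $\sqsubseteq^r_c$-basis. For $\bG=\borone$, such a basis is $\{\Delta(2^\omega),\neg\Delta(2^\omega),L_0,\neg L_0\}$.\smallskip

\noindent(b) Otherwise, there is a family $(A_\alpha)_{\alpha\in2^\omega}$ which, for each rectangular quasi-order, is a perfect antichain of sets minimal among the non-$\pot(\bG)$ Borel sets.\smallskip

Moreover, if $\bG$ is a non self-dual Wadge class containing the open sets and the closed sets, then the $A_\alpha$'s can be taken in $\cG(2^\omega\times2^\omega)$.\end{thm}

For instance, for each $\xi\geq2$ there is a perfect antichain of $\boraxi$ sets minimal among the non-$\pot(\bormxi)$ sets. In case (b), every basis has size at least continuum. The complexity $\cG$ in the last assertion is the least possible, and this assertion fails for $\bormone$ by Theorem \ref{old}.(b). Theorem \ref{LM} extends to the same range.

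\begin{thm}\label{nobasis} Let $\bG\not\subseteq\borone$ be a class which omits some Borel set. Then there is a non-$\pot(\bG)$ Borel set with no $\leq^r_B$-minimal non-$\pot(\bG)$ set below it. The non-$\pot(\bG)$ Borel sets have no antichain basis, for $\leq^r_B$ or for $\leq^r_c$.\end{thm}

The next result was proved for $\bormone$ in [L2] (see Theorem 6 there).

\begin{thm}\label{struct} Let $\bG$ be a class which contains $\bD_2$ or $\cD_2$ and omits some Borel set. There is a family of relations which, for each square quasi-order, is a perfect antichain of relations minimal among the non-$\pot(\bG)$ Borel relations. It can be taken to consist of graphs, of partial orders, or of strict partial orders.\end{thm}

\noindent{\bf Remark.} The classes between $\bormone$ and $\cD_2$, and their duals, are treated by reduction to Theorems \ref{old} and \ref{LM}. The construction for the other classes is new. We do not describe all the minimal sets.\bigskip

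\noindent$\bullet$ The antichain of [L2] comes from commutation relations between countably many partial homeomorphisms. Our sets are obtained differently. We first build a test carried by a closed forest $F$, in such a way that any homomorphism between tests has a restriction which preserves the paths of $F$. We then add a closed set of pairs, selected according to the permutation formed by the splitting levels along the path joining the two points. This closed set is too simple to be a source of complexity, but it cannot be erased by a restriction. There are continuum many choices because pattern containment of permutations has an infinite antichain.\bigskip

Several ingredients are borrowed. The patterns of Section 2 are the conciliatory sets of [D] (see also [Ki-Mo]). Our frames are labelled versions of those of [L3], which descend from the graph $\mathbb{G}_0$ of [K-S-T]. Labels given by the parity of a length appear in [L-Z] for the differences of open sets, and acyclicity is used to get injectivity in [K-S-T], [L-Z] and [L5]. Infinite antichains of permutations like the one we use are classical (see for example [S-B]).\bigskip

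\noindent$\bullet$ The plan is the following.\medskip

\noindent- Section 2 gives an alternating description of each non self-dual Wadge class.\smallskip

\noindent- Section 3 builds the associated tests and their embeddings.\smallskip

\noindent- Section 4 defines our sets, and proves the main lemma.\smallskip

\noindent- Section 5 contains the proofs of Theorems \ref{main}.(b), \ref{nobasis} and \ref{struct}.\smallskip

\noindent- Section 6 contains the proof of Theorem \ref{main}.(a).

\section{Alternating descriptions of the Wadge classes.}

We freely use Wadge's lemma and the well-foundedness of the Wadge order (21.14 and 21.15 in [K]). In particular, a Wadge class either contains all the $\bD_n$'s or is contained in one of them.

Countably many finer Polish topologies have a common zero-dimensional Polish refinement, which can also make countably many Borel sets clopen and countably many Borel maps continuous (see Section 13 in [K]). So $\pot(\bG)$ is closed downwards under $\leq^r_B$, and $\pot(\bG)\cap\pot(\cG)=\pot(\bG\cap\cG)$. We also get the following.\medskip

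\noindent(P) Let $\bT$ be a Wadge class, and $(X_i)$, $(Y_j)$ be countable Borel partitions of $X$, $Y$. If each $B\cap(X_i\times Y_j)$ is a $\pot(\bT)$ subset of $X_i\times Y_j$, then $B$ is $\pot(\bT)$.

\begin{defi} A pattern is a pair $\fp=(P,h)$, where $P$ is a nonempty tree on $\omega$ and $h:P\cup[P]\to2$ is Borel on $[P]$. We say that $\fp$ is\smallskip

\noindent(a) alternating if $h(sk)\neq h(s)$ whenever $k\in\omega$ and $sk\in P$,\smallskip

\noindent(b) stable if $h(x)=\lim_nh(x|n)$ for each $x\in[P]$ such that this limit exists.\end{defi}

\noindent{\bf Notation.} If $z\in(\omega\cup\{*\})^\omega$, then $z^-$ is obtained by erasing the stars in $z$. We set
$$Z_\fp:=\{z\mid z^-\in P\cup[P]\},\qquad H_\fp:=\{z\in Z_\fp\mid h(z^-)=1\},$$
and $\bL_\fp$ is the Wadge class of the sets continuously reducible to $H_\fp$. Let $S$ be a pruned tree on a countable set. A set $A\subseteq[S]$ is in $\bL_\fp$ exactly when it has an {\it approximation}, that is, a monotone map $\varphi:S\to P$ such that
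$$z\in A\Leftrightarrow h\Big(\bigcup_n\varphi(z|n)\Big)=1.$$
The class $\bL_\fp$ is not self-dual. Indeed, assume that $\varphi$ approximates $Z_\fp\setminus H_\fp$. Let $z(n)$ be the first letter of $\varphi(z|n)$ not yet copied in $z|n$, or $*$ if there is none. Then $z^-=\bigcup_n\varphi(z|n)$, which is absurd.\bigskip

\noindent{\bf Example.} For $n\geq1$, let $\fc_n$ be the alternating pattern with tree $\{0^i\mid i\leq n\}$ and $h(0^n)=1$. The sets in $\bL_{\fc_n}$ are the sets $\{z\mid\delta(z)\equiv n\ ({\rm mod}\ 2)\}$, where $\delta$ is lower semi-continuous with values in $\{0,\ldots,n\}$. Considering $C_l:=\{\delta\leq n-l\}$, we see that $\bL_{\fc_n}=\cD_n$.\bigskip

We now recall the descriptions of the second type of [Lo-SR] (see also Section 3 in [L-Z]). If $1\leq\xi<\omega_1$, then $S_\xi(\bigcup_{p\geq1}\bL_p,\bL_0)$ is the class of sets
$$\bigcup_{q\in\omega}(A_q\cap C_q)\cup\Big(B\setminus\bigcup_{q\in\omega}C_q\Big),$$
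where the $C_q$'s are pairwise disjoint $\boraxi$ sets, $A_q\in\bigcup_{p\geq1}\bL_p$ and $B\in\bL_0$.

\begin{thm}\label{LSR} (Louveau, Saint Raymond) The non self-dual Wadge classes are exactly the classes described by the following rules.\smallskip

\noindent(a) $\{\emptyset\}$ has a description of level $\omega_1$.\smallskip

\noindent(b) If $\bL$ has a description of level $\xi$, then so does $\cL$.\smallskip

\noindent(c) If $1\leq\xi<\omega_1$ and each $\bL_p$ has a description of level at least $\xi$, then $S_\xi(\bigcup_{p\geq1}\bL_p,\bL_0)$ has a description of level $\xi$.\end{thm}

This is stated for $\omega^\omega$ in [Lo-SR]. It passes to the nonempty zero-dimensional Polish spaces, which are retracts of $\omega^\omega$.

\begin{lem}\label{glue} Assume that $\bL$ has a description of level at least $3$, and that $(Z_i)$ is a countable partition of a zero-dimensional Polish space $Z$ into $G_\delta$ sets. If $A\cap Z_i\in\bL(Z_i)$ for each $i$, then $A\in\bL(Z)$.\end{lem}

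\pf We argue by induction on the description, and only rule (c) needs an argument. Let $A^i_q,C^i_q,B^i\subseteq Z_i$ be witnesses for $A\cap Z_i$. The $C^i_q$'s are pairwise disjoint, and $\boraxi$ in $Z$ since $\xi\geq3$. By the induction hypothesis, $\bigcup_iB^i\in\bL_0(Z)$, and each $A^i_q$ is the trace on $Z_i$ of a subset of $Z$ in the same class $\bL_p$ (choose any set of this class in each other piece). These sets are witnesses for $A$.\eop

\begin{thm}\label{alt} Each non self-dual Wadge class is $\bL_\fp$ for some alternating pattern $\fp$.\end{thm}

\pf It is enough to find a stable pattern. Indeed, let $(P,h)$ be stable, and
$$P':=\{\emptyset\}\cup\{sk\in P\mid h(sk)\neq h(s)\}.$$
Ordered by inclusion, $P'$ is isomorphic to a tree on $\omega$. We identify its infinite branches with their unions, which are in $[P]$. The restriction of $h$ then defines an alternating pattern. An approximation with values in $P'$ has values in $P$. Conversely, if $\varphi$ has values in $P$, then we replace $\varphi(s)$ with its longest initial segment in $P'$. By stability, this does not change the approximated set.\bigskip

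We now argue by induction on the description of $\bL$. For $\{\emptyset\}$, take $P=\{\emptyset\}$ and $h=0$. For the dual class, replace $h$ with $1-h$. So let $\bL=S_\xi(\bigcup_{p\geq1}\bL_p,\bL_0)$, and let $(P_p,h_p)$ be a stable pattern for $\bL_p$. We may assume that $\bL$ contains the clopen sets, since otherwise it is $\{\emptyset\}$ or its dual.\bigskip

\noindent{\bf Case 1.} $\xi\geq3$.\medskip

Let $P:=\omega^{<\omega}$. On $P$, $h$ is the parity of the length. On $[P]$, $h$ is the characteristic function of a $\bL$-complete set. This pattern $\fp$ is alternating, thus stable, and $\bL\subseteq\bL_\fp$. The map $z\mapsto z^-$ is continuous on the $G_\delta$ set where $z^-$ is infinite. The complement of this set is countable, and we split it into singletons. Lemma \ref{glue} gives $H_\fp\in\bL$.\bigskip

\noindent{\bf Case 2.} $\xi\in\{1,2\}$.\medskip

A {\it default state} is some $s\in P_0$, and its value is $h_0(s)$. An {\it active state} is a triple $(s,p,t)$ with $s\in P_0$, $p\geq1$ and $t\in P_p$, and its value is $h_p(t)$. The allowed moves between states are
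$$s\to sk,\qquad s\to(s,p,\emptyset),\qquad(s,p,t)\to(s,p,tk),$$
and also $(s,p,t)\to s$ if $\xi=2$. Let $P$ be the tree of finite sequences of moves starting at the default state $\emptyset$. On $P$, $h$ is the value of the state reached. If an infinite sequence of moves eventually stays in active states, then $p$ is eventually constant and $h$ is $h_p(\bigcup t)$, where the union is taken along this final run. Otherwise $h$ is $h_0(\bigcup s)$.

This pattern $\fp$ is stable. In the first case, the values along the final run are those of the initial segments of $\bigcup t$. In the second case, either $\bigcup s$ is finite and is visited infinitely often as a default state, or each of its initial segments is visited as a default state. It remains to use the stability of the $(P_p,h_p)$'s.\bigskip

\noindent$\bullet$ Let us see that $H_\fp\in\bL$. Let $C_{n,p}$ be the set of $z\in Z_\fp$ such that $z(n)$ is a move $s\to(s,p,\emptyset)$ and there is no later return to a default state. These sets are closed and pairwise disjoint, and clopen if $\xi=1$. Following $t$ during the run started at time $n$ (and keeping $\emptyset$ if no run with index $p$ starts then) approximates a $\bL_p$ subset of $Z_\fp$ which agrees with $H_\fp$ on $C_{n,p}$. Following $s$ approximates a $\bL_0$ set which agrees with $H_\fp$ outside the $C_{n,p}$'s.\bigskip

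\noindent$\bullet$ Conversely, let $A\in\bL$, with witnesses $A_q\in\bL_{p(q)}$, $C_q$ and $B$. We fix approximations of $B$ and of the $A_q$'s, and describe an approximation of $A$ while reading a point $z$.

If $\xi=1$, then we follow the approximation of $B$ in default states until the neighborhood defined by $z|n$ is contained in some $C_q$. We then start a run with index $p(q)$ and follow the approximation of $A_q$.

If $\xi=2$, then we write $\bigcup_qC_q=\bigcup_{i\in\omega}K_i$, with $K_i$ closed and contained in some $C_{q(i)}$. In phase $i$ we bring $s$ up to the current approximation of $B$, start a run with index $p(q(i))$, and follow the approximation of $A_{q(i)}$. If at a later step the neighborhood defined by $z|n$ misses $K_i$, then we return to the default state and begin phase $i+1$. If $z\in\bigcup_iK_i$, then there is a last phase $i$, and $z\in K_i$. Otherwise $s$ is updated infinitely often. In both cases we get the correct value.\eop

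The next lemma says that a set which is closed outside a closed set $C$ has essentially the complexity of its trace on $C$.

\begin{lem}\label{absorb} Let $C,E$ be closed subsets of a zero-dimensional Polish space $Z$, and $B\subseteq Z$ with $B\setminus C=E\setminus C$.\smallskip

\noindent(a) If $\bL$ is a non self-dual Wadge class containing all the $\bD_n$'s and $B\cap C\in\bL(C)$, then $B\in\bL$.\smallskip

\noindent(b) If $B\cap C\in\bD_n(C)$, then $B\in\bD_{n+2}$.\smallskip

\noindent(c) If $B\cap C\in\bD_n(C)$, $n\geq2$, and $B$ contains or misses $E\cap C$, then $B\in\bD_n$.\end{lem}

\pf (a) Let $(P,h)$ be an alternating pattern for $\bL$. Call $t\in P$ {\it large} if it has arbitrarily long extensions in $P$. The root is large, since $\bL$ is not contained in any $\bD_n$. We may assume that $Z$ is closed in $\omega^\omega$. Let $S_C,S_E$ be the pruned trees of $C,E$, and $\varphi:S_C\to P$ approximate $B\cap C$. We guess whether $z\in B$ by means of
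$$g(s):=\begin{cases}h(\varphi(s))&\mbox{if }s\in S_C,\\ 1&\mbox{if }s\in S_E\setminus S_C,\\ 0&\mbox{otherwise.}\end{cases}$$
To approximate $B$ at $z$, we follow $\varphi(z|n)$ as long as it is defined and large. If this never fails, then $z\in C$ and we are done. Otherwise, let $n$ be the first failure, and $t$ be the large node reached before (the root if $n=0$). From time $n$ on, $g(z|m)$ changes at most $M$ times, where $M$ depends only on $z|n$, and its final value is correct. We choose an extension of $t$ of length $|t|+M+1$, and we move one step towards it each time the value of the current node differs from the guess. This works because the pattern is alternating.\bigskip

\noindent(b) If $C_1\supseteq\ldots\supseteq C_n$ are closed subsets of $C$ defining $B\cap C$, then $E\cup C,C,C_1,\ldots,C_n$ define $B$.\bigskip

\noindent(c) We replace $C_1$ with $C_1\cup E$. If $B$ misses $E\cap C$, then we also replace $C_2$ with $C_2\cup(E\cap C)$.\eop

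\section{Tests carried by closed forests.}

\begin{defi} Let $\fp=(P,h)$ be an alternating pattern with $P\neq\{\emptyset\}$. A frame $\bF$ for $\fp$ consists of sets $T_n\subseteq2^n\times2^n$, labels $\lambda:\bigcup_nT_n\to P$ and triples $(s_n,t_n,k_n)$ with the following properties.\smallskip

\noindent(a) $T_0=\{(\emptyset,\emptyset)\}$ and $\lambda(\emptyset,\emptyset)=\emptyset$.\smallskip

\noindent(b) $(s_n,t_n)\in T_n$, $\lambda(s_n,t_n)k_n\in P$, and
$$T_{n+1}=\{(a\varepsilon,b\varepsilon)\mid(a,b)\in T_n,\ \varepsilon\in2\}\cup\{(s_n0,t_n1)\}.$$
Moreover, $\lambda(a\varepsilon,b\varepsilon)=\lambda(a,b)$ and $\lambda(s_n0,t_n1)=\lambda(s_n,t_n)k_n$.\smallskip

\noindent(c) (Density) If $(a,b)\in T_n$ and $\lambda(a,b)k\in P$, then $(aw,bw,k)=(s_l,t_l,k_l)$ for some $w\in2^{<\omega}$ and $l=n+|w|$.\end{defi}

Frames exist: there are countably many requirements in (c), and each of them can be met at any sufficiently late stage, with $w$ made of zeros. We call $(s_n0,t_n1)$ the {\it bridge} of $T_{n+1}$. Note that $(a,a)$ is always in $T_{|a|}$, with label $\emptyset$.\bigskip

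We view $T_n$ as a bipartite graph between a left copy and a right copy of $2^n$. It is connected and acyclic, since $T_{n+1}$ consists of two copies of $T_n$ joined by the bridge. Truncation sends edges to edges. The following remark will be used twice.\medskip

\noindent(B) Assume that $c0$ and $c1$ have a common neighbor in $T_{n+1}$. Then one of the two edges is the bridge, and the other one is of the form $(s_n\varepsilon,t_n\varepsilon)$. In particular, $c=s_n$ if $c0,c1$ are left vertices, and $c=t_n$ if they are right vertices.\bigskip

\noindent{\bf Notation.} We set $F:=\{(x,y)\in2^\omega\times2^\omega\mid\forall n\ (x|n,y|n)\in T_n\}$. This is a closed set containing $\Delta(2^\omega)$. As a bipartite graph it is acyclic, since a cycle would give a cycle in some $T_n$. In particular, $F$ has empty interior. We put $\lambda(x,y):=\bigcup_n\lambda(x|n,y|n)$ on $F$, and
$$H:=\{(x,y)\in F\mid h(\lambda(x,y))=1\}.$$
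The objects associated with a frame $\bF'$ or $\bF^i$ carry the same superscript.\bigskip

The set $H$ is in $\bL_\fp(F)$, with approximation $\lambda$. Conversely, $H_\fp$ is continuously reducible to $H$. Indeed, we extend the current edge by $(0,0)$ when we read a star, and by the pair $(w0,w1)$ given by density when we read an integer $k$. Thus $H\notin\cL_\fp(F)$.

\begin{defi} Let $\bF,\bF'$ be frames, possibly for different patterns. A morphism from $\bF$ into $\bF'$ is a pair $(u,v)$ of continuous maps from $2^\omega$ into itself such that $u\times v$ sends $H$ into $H'$ and $F\setminus H$ into $F'\setminus H'$. It is an embedding if there are integers $m_0<m_1<\ldots$ and injections $u_n,v_n:2^n\to2^{m_n}$ such that, for all $n$ and $x$,
$$u(x)|m_n=u_n(x|n),\qquad v(x)|m_n=v_n(x|n).$$\end{defi}

In this case $u,v$ are one-to-one. Also, $(u_n\times v_n)[T_n]\subseteq T'_{m_n}$, since each edge of $T_n$ extends to a point of $F$. A composition of embeddings is an embedding. Part (b) of the next lemma is the reason for using alternating patterns.

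\begin{lem}\label{emb} Let $\bF$ be a frame.\smallskip

\noindent(a) If $w\in2^{<\omega}$ and $G\subseteq2^\omega$ is comeager, then there is $j:2^\omega\to G\cap N_w$ such that $(j,j)$ is an embedding of $\bF$ into itself.\smallskip

\noindent(b) If $(u,v)$ is a morphism from $\bF$ into $\bF'$, then there is $j$ such that $(j,j)$ is an embedding of $\bF$ into itself and $(u\circ j,v\circ j)$ is an embedding of $\bF$ into $\bF'$.\end{lem}

\pf We construct injections $j_n:2^n\to2^{l_n}$ such that $j_n\times j_n$ sends $T_n$ into $T_{l_n}$ and preserves the labels. We start with $j_0(\emptyset):=w$ in (a), and $j_0(\emptyset):=\emptyset$ in (b). Given $j_n$, density provides $w_n$ and $l$ with
$$\big(j_n(s_n)w_n,j_n(t_n)w_n,k_n\big)=(s_l,t_l,k_l).$$
We set $j_{n+1}(a\varepsilon):=j_n(a)w_n\varepsilon w'_n$. Whatever the sequence $w'_n$ is, $j_{n+1}$ has the required properties. So $j(x):=\bigcup_nj_n(x|n)$ defines an embedding $(j,j)$ of $\bF$ into itself.\bigskip

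\noindent(a) Fix dense open sets $O_n$ with $\bigcap_nO_n\subseteq G$. We choose $w'_n$ such that $N_{j_{n+1}(c)}\subseteq O_n$ for each $c\in2^{n+1}$.\bigskip

\noindent(b) We also construct $m_n$ such that $x\mapsto u(x)|m_n$ is constant on each $N_{j_n(a)}$, with different values for different $a\in2^n$, and similarly for $v$. We start with $m_0:=0$. Once $w_n$ is chosen, let
$$z_{a\varepsilon}:=j_n(a)w_n\varepsilon0^\infty.$$
If $(c,c')\in T_{n+1}$, then $(z_c,z_{c'})$ is in $F$ and has label $\lambda(c,c')$. So sending a left vertex $c$ to $u(z_c)$ and a right vertex $c'$ to $v(z_{c'})$ defines a graph homomorphism $\Phi$ from $T_{n+1}$ into $F'$.

Two distinct neighbors of a vertex have distinct images under $\Phi$. If their truncations to length $n$ differ, then this is the induction hypothesis. Otherwise, by (B), the two edges have labels $\lambda(s_n,t_n)$ and $\lambda(s_n,t_n)k_n$. As the pattern is alternating, exactly one of them is sent into $H'$, so that their images differ.

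Thus $\Phi$ sends injective paths to walks without backtracking. As $F'$ is acyclic and $T_{n+1}$ is connected, $\Phi$ is one-to-one. We choose $m_{n+1}>m_n$ large enough to separate the $u(z_c)$'s from each other, and also the $v(z_c)$'s. By continuity, a long enough sequence of zeros is suitable for $w'_n$.\eop

\begin{cor}\label{nonsep} If $\bF$ is a frame for $\fp$, then $H$ is not separable from $F\setminus H$ by a $\pot(\cL_\fp)$ set.\end{cor}

\pf Assume that a separating set is in $\cL_\fp$ for two finer Polish topologies. These topologies agree with the usual one on a dense $G_\delta$ set $G$ (see 8.38 in [K]). The map $j$ given by Lemma \ref{emb}.(a) is continuous for both of them, so that $H\in\cL_\fp(F)$. This is absurd.\eop

We will use the two-dimensional case of the theorem of [L4] on trees with suitable levels (see [L3] for the Borel classes). A tree on $2\times2$ whose levels are acyclic bipartite graphs has suitable levels in the sense of [L4].

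\begin{thm}\label{test} (Lecomte) Let $T$ be a tree on $2\times2$ whose levels are acyclic bipartite graphs, $\bL$ be a non self-dual Wadge class, and $S\in\bL([T])$ be not separable from $[T]\setminus S$ by a $\pot(\cL)$ set. Let $X,Y$ be Polish spaces, and $B_0,B_1$ be disjoint analytic subsets of $X\times Y$. Then exactly one of the following holds:\smallskip

\noindent(a) $B_0$ is separable from $B_1$ by a $\pot(\cL)$ set.\smallskip

\noindent(b) There are continuous maps $f:2^\omega\to X$ and $g:2^\omega\to Y$ such that $f\times g$ sends $S$ into $B_0$ and $[T]\setminus S$ into $B_1$.\end{thm}

By Corollary \ref{nonsep}, this applies to $[T]=F$, $S=H$ and $\bL=\bL_\fp$.\bigskip

We end this section with a remark about a frame for $\fc_n$. For $e=(x,y)\in F$, let $d(e)$ be the number of coordinates where $x$ and $y$ differ. Then $d$ is lower semi-continuous and $\lambda(e)=0^{d(e)}$. By density, each $e$ with $d(e)<n$ is a limit of points $e'\in F$ with $d(e')=d(e)+1$. A downward induction on $d(e)$ gives the following.\medskip

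\noindent(D) Let $\delta:F\to\omega$ be lower semi-continuous, and $c\in\mathbb{Z}$ with $\delta\equiv d+c\ ({\rm mod}\ 2)$ on $F$. If $\delta\leq d+c$ on $\{d=n\}$, then $\delta\leq d+c$ on $F$.\medskip

In particular, {\it if $(u,v)$ is a morphism between two frames for $\fc_n$, then $u=v$}. Indeed, (D) applied to $\delta:=d'\circ(u\times v)$ and $c:=0$ shows that $u\times v$ sends the diagonal into itself.

\section{Closed sets defined by permutations.}

An injective finite sequence of numbers {\it contains} another one if it has a subsequence order-isomorphic to it. For $k\in\omega$ and $K:=k+2$, we consider
$$(2,\ 4,1,\ 6,3,\ \ldots,\ 2K,2K-3,\ 2K-1).$$
We insert $5/2$ just after the first term and we add $2K-1/2$ at the end. This defines $\pi_k$.

Join two terms of $\pi_k$ when the greater one comes first. The resulting graph is the path $2,1,4,3,\ldots,2K,2K-1$, with one more leaf attached to $1$ and one more leaf attached to $2K$. It is a tree with exactly two vertices of degree three, at distance $2K-3$. These trees do not embed into each other, so $\pi_k$ does not contain $\pi_l$ if $l\neq k$. The graph of the reverse of $\pi_l$ is the complement of that of $\pi_l$, and has a triangle. So $\pi_k$ contains the reverse of no $\pi_l$.

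For $\alpha\in2^\omega$, let ${\cal C}_\alpha$ be the set of injective finite sequences which contain neither $\pi_k$ nor its reverse, for each $k$ with $\alpha(k)=1$. This set is closed under subsequences, order-isomorphism and reversal, and
$$\pi_k\in{\cal C}_\alpha\Leftrightarrow\alpha(k)=0.$$

\noindent{\bf Notation.} Fix a frame $\bF$. For $a,b\in2^n$, let
$$p(a,b)=(a_0,b_0,a_1,b_1,\ldots,a_r,b_r)$$
be the injective path in $T_n$ from the left vertex $a_0=a$ to the right vertex $b_r=b$. We say that it is {\it diagonal} if $a_i=b_i$ for each $i\leq r$. Denoting by $c\wedge c'$ the longest common initial segment of $c$ and $c'$, we set
$$\sigma(a,b):=\big(|a_i\wedge a_{i+1}|\big)_{i<r},\qquad\tau(a,b):=\big(|b_i\wedge b_{i+1}|\big)_{i<r}.$$
For $\chi:2^\omega\to2^\omega$ continuous, we define
$$\begin{array}{ll}
E_\chi&:=\{(x,y)\mid\forall n\ \ \sigma(x|n,y|n),\tau(x|n,y|n)\in{\cal C}_{\chi(x)}\},\smallskip\\
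E^*_\chi&:=\{(x,y)\in E_\chi\mid\forall n\ \ p(x|n,y|n)\mbox{ is diagonal}\},
\end{array}$$
and finally
$$A_\chi:=H\cup(E_\chi\setminus F),\qquad A^*_\chi:=H\cup(E^*_\chi\setminus F).$$
A finite sequence contains only finitely many $\pi_k$'s or reverses of $\pi_k$'s, so $E_\chi$ and $E^*_\chi$ are closed. Note that $E^*_\chi\cap F=\Delta(2^\omega)$, and that $H$ contains or misses this set. The starred sets will be used for the finite levels of the difference hierarchy.

\begin{lem}\label{inv} If $(u,v)$ is an embedding of $\bF$ into $\bF'$, then $(u\times v)^{-1}(A'_\chi)=A_{\chi\circ u}$. If moreover $u=v$, then the same holds for the starred sets.\end{lem}

\pf $\bullet$ We first show that, in any frame, the conditions defining $E_\chi$ and $E^*_\chi$ pass from a level $n$ to each level $m<n$. Truncating $p(a,b)$ gives a walk in $T_m$, and $p(a|m,b|m)$ is obtained from this walk by erasing backtracks. So its steps from left to right are truncations of some of the steps $(a_i,b_i)$, and it is diagonal if $p(a,b)$ is.

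Its right vertices are the truncations of a subsequence of $(b_i)$. As they are distinct, truncation does not affect the lengths of their common initial segments. If $\tau(a,b)$ is injective, then
$$|b_i\wedge b_{i'}|=\min_{i\leq l<i'}|b_l\wedge b_{l+1}|$$
for $i<i'$, because this minimum is attained only once. Thus $\tau(a|m,b|m)$ is a subsequence of $\tau(a,b)$. The argument for $\sigma$ is the same. So it is enough to check our conditions for infinitely many levels.\bigskip

\noindent$\bullet$ As $u_n,v_n$ are one-to-one and $T'_{m_n}$ is acyclic, they send $p(a,b)$ onto $p'(u_n(a),v_n(b))$. In particular, $(a,b)\in T_n$ exactly when its image is in $T'_{m_n}$. Therefore $(u\times v)^{-1}(F')=F$ and $(u\times v)^{-1}(H')=H$. If $u=v$, then $p(a,b)$ is diagonal exactly when its image is.

We set $\theta(l):=|v_{l+1}(t_l0)\wedge v_{l+1}(t_l1)|$. Then $m_l\leq\theta(l)<m_{l+1}$, so $\theta$ is strictly increasing. Let $l:=|b_i\wedge b_{i+1}|$. As $b_i$ and $b_{i+1}$ have a common neighbor, (B) shows that their truncations to length $l+1$ are $t_l0$ and $t_l1$, in some order. Thus $|v_n(b_i)\wedge v_n(b_{i+1})|=\theta(l)$, and
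$$\tau'\big(u_n(a),v_n(b)\big)=\theta\circ\tau(a,b).$$
So one of these two sequences is in ${\cal C}_\alpha$ exactly when the other one is. This also holds for $\sigma$. By the first point, $(u\times v)^{-1}(E'_\chi)=E_{\chi\circ u}$, and similarly for the starred sets if $u=v$.\eop

\begin{lem}\label{det} For a given frame, each of the sets $A_\chi$, $A^*_\chi$ determines $\chi$.\end{lem}

\pf Let $w\in2^{<\omega}$, and $\pi$ be an injective sequence of length $r$. We show, by induction on $r$, that some $T_n$ contains a diagonal injective path $(a_0,a_0,\ldots,a_r,a_r)$ such that $w\subseteq a_0$ and $(|a_i\wedge a_{i+1}|)_{i<r}$ is order-isomorphic to $\pi$. For $r=0$ we take $a_0:=w$.

Given such a path and $i\leq r$, density provides $w'$ and $l\geq n$ with $(a_iw',a_iw')=(s_l,t_l)$. The sequence
$$a_0w'1,\ \ldots,\ a_iw'1,\ a_iw'0,\ \ldots,\ a_rw'0$$
defines a diagonal injective path in $T_{l+1}$, whose new step is the bridge. Its sequence of splitting levels is the previous one, with a new greatest term $l$ inserted at position $i$. This completes the induction.\bigskip

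We apply this to $\pi_k$, and we set $x:=a_00^\infty$, $y:=a_r0^\infty$. Then $(x,y)\notin F$. At each level at least $n$, the path between the truncations of $x$ and $y$ is diagonal, and both $\sigma$ and $\tau$ are order-isomorphic to $\pi_k$. By the first point of the previous proof, for every $\chi$,
$$(x,y)\in A_\chi\Leftrightarrow(x,y)\in A^*_\chi\Leftrightarrow\chi(x)(k)=0.$$
For each $k$, the set of such points $x$ is dense. We conclude by continuity.\eop

We now come to the main lemma. Minimality will follow from the case where its two reductions coincide, and incomparability from the general case.

\begin{lem}\label{key} Let $\bF$ be a frame for $\fp$, $\bF^0,\bF^1$ be frames, and $B$ be a Borel subset of a product $X\times Y$ of Polish spaces. Assume that $B=(u^i\times v^i)^{-1}(A^i_{\chi_i})$ for $i\in2$, with $u^i,v^i$ Borel, and that one of the following holds:\smallskip

\noindent(i) $\bL_\fp$ contains all the $\bD_n$'s and $B\notin\pot(\cL_\fp)$.\smallskip

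\noindent(ii) $\cL_\fp\subseteq\bD_n$ and $B\notin\pot(\bD_{n+4})$, for some $n$.\smallskip

\noindent Then there are continuous maps $f:2^\omega\to X$ and $g:2^\omega\to Y$ such that, for $i\in2$, $(u^i\circ f,v^i\circ g)$ is an embedding of $\bF$ into $\bF^i$, and
$$(f\times g)^{-1}(B)=A_{\chi_i\circ u^i\circ f},\qquad\chi_0\circ u^0\circ f=\chi_1\circ u^1\circ f.$$
The same holds for the starred sets under the following assumption:\smallskip

\noindent(iii) The three frames are frames for $\fc_n$, $n\geq2$, and $B\notin\pot(\bD_n)$.\end{lem}

\pf Refining the topologies, we may assume that $X,Y$ are zero-dimensional and that the $u^i$'s and the $v^i$'s are continuous. Let $C^i:=(u^i\times v^i)^{-1}(F^i)$ and $C:=C^0\cap C^1$. Outside $C^i$, the set $B$ agrees with a closed set, namely the pre-image of $E^i_{\chi_i}$ or of its starred version.

We claim that $B\cap C$ is not separable from $C\setminus B$ by a $\pot(\cL_\fp)$ set. Otherwise, after a further refinement, $B\cap C\in\cL_\fp(C)$. We apply Lemma \ref{absorb} twice, first in the space $C^0$ with the closed set $C$, and then in $X\times Y$ with the closed set $C^0$. Its parts (a), (b) and (c) contradict (i), (ii) and (iii) respectively.\bigskip

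Theorem \ref{test} now gives $f,g$ continuous such that $f\times g$ sends $H$ into $B\cap C$ and $F\setminus H$ into $C\setminus B$. So $(u^i\circ f,v^i\circ g)$ is a morphism from $\bF$ into $\bF^i$. We apply Lemma \ref{emb}.(b) for $i=0$ and then for $i=1$, composing $f$ and $g$ each time with the map $j$ obtained. Both morphisms are now embeddings. In case (iii), $u^i\circ f=v^i\circ g$ by the remark following (D). It remains to apply Lemmas \ref{inv} and \ref{det}.\eop

\noindent{\bf Remark.} Let $c\mapsto\bar c$ exchange the digits $0$ and $1$. The sets $\{(\bar b,\bar a)\mid(a,b)\in T_n\}$, with the same labels and the triples $(\bar t_n,\bar s_n,k_n)$, form a frame for the same pattern, which we call the {\it mirror} of $\bF$. Passing to the mirror reverses the paths, exchanges and reverses $\sigma$ and $\tau$, and preserves diagonality. So if $\chi$ is constant, then the inverse of $A_\chi$ is isomorphic, via $x\mapsto\bar x$ on both coordinates, to the set $A_\chi$ of the mirror frame. This also holds for $A^*_\chi$.

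\section{Perfect antichains of minimal sets.}

Taking complements preserves the rectangular quasi-orders and exchanges $\pot(\bG)$ and $\pot(\cG)$. So we may replace $\bG$ with $\cG$ when we prove Theorems \ref{main} and \ref{nobasis}.

\begin{lem}\label{cases} Let $\bG\not\subseteq\borone$ be a class which omits some Borel set. Up to replacing $\bG$ with $\cG$, one of the following holds, where the $\bL_k$'s are non self-dual Wadge classes.\smallskip

\noindent(I) $\bD_1\subseteq\bG\subseteq\cD_2$.\smallskip

\noindent(II) $\bD_n\subseteq\bG\subseteq\cD_{n+1}$ for some $n\geq2$.\smallskip

\noindent(III) $\bL_0\cap\cL_0\subseteq\bG\subseteq\cL_0$.\smallskip

\noindent(IV) $\bG=\bL_0\cup\bL_1$, with $\bL_1=\cL_0$.\smallskip

\noindent(V) $\bG=\bigcup_{k\in\omega}\bL_k$, with $\bormone\subseteq\bL_0$ and $\bL_k\cup\cL_k\subseteq\bL_{k+1}$.\smallskip

\noindent In (III)-(V), $\bG$ contains all the $\bD_n$'s. If $\bG$ contains $\bD_2$ or $\cD_2$, then we can ensure one of (II)-(V).\end{lem}

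\pf By Wadge's lemma, $\bG$ contains $\bD_1$ or $\cD_1$. If there is a greatest $n$ such that $\bG$ contains $\bD_n$ or $\cD_n$, then we may assume that $\bD_n\subseteq\bG$, and Wadge's lemma gives $\bG\subseteq\cD_{n+1}$.

Otherwise $\bG$ contains all the $\bD_n$'s. Let $Q\subseteq\omega^\omega$ be a Borel set outside $\bG$ of minimal Wadge rank. If $Q$ is not self-dual, then (III) holds for its Wadge class $\bL_0$.

If $Q$ is self-dual, then it is obtained by gluing, along a countable clopen partition, non self-dual sets $Q_k$ strictly below $Q$ (see [V]). These sets are in $\bG$. Any $A\in\bG$ is reducible to some $Q_k$. Indeed, otherwise each $Q_k$, and thus $Q$ and $\neg Q$, would be reducible to $\neg A$, and $Q$ would be in $\bG$. So $\bG$ is the union of the Wadge classes of the $Q_k$'s. None of these classes contains all the others, since $Q\notin\bG$. If one of them is maximal, then (IV) holds. Otherwise a subsequence gives (V).\eop

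\noindent{\bf Notation.} In the cases (II)-(V), we define an index set $I$, a Wadge class $\bG_0$ with $\bD_2\subseteq\bG_0\subseteq\bG$, and sets $\bA_\chi\subseteq W\times W$, where $W:=I\times2^\omega$ and $\chi:W\to2^\omega$ is continuous.\medskip

\noindent$\bullet$ In case (II), $I:=1$, $\bG_0:=\bD_n$, and $\bA_\chi$ is the set $A^*_\chi$ of a frame for $\fc_n$.\medskip

\noindent$\bullet$ In the cases (III), (IV) and (V), $I$ is $1$, $2$ and $\omega$ respectively, and $\bG_0:=\bD_5$. For $k\in I$, Theorem \ref{alt} gives an alternating pattern $\fp_k$ for $\bL_k$, and we fix a frame $\bF^k$ for $\fp_k$. We set
$$\bA_\chi:=\big\{\big((k,x),(k,y)\big)\mid k\in I,\ (x,y)\in A^k_{\chi(k,\cdot)}\big\}.$$
By Lemma \ref{absorb}, the block $A^k_{\chi(k,\cdot)}$ is in $\bL_k$ in the cases (III) and (IV), and in $\bG$ in case (V).

\begin{prop}\label{prop} In the cases (II)-(V), the following hold.\smallskip

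\noindent(1) $\bA_\chi$ is not $\pot(\bG)$.\smallskip

\noindent(2) Let $B=(u\times v)^{-1}(\bA_\chi)\subseteq X\times Y$ be non-$\pot(\bG)$, with $u,v$ Borel. Then there are continuous maps $f:W\to X$ and $g:W\to Y$ such that $u\circ f$ and $v\circ g$ are continuous and one-to-one, and $(f\times g)^{-1}(B)=\bA_{\chi\circ u\circ f}$.\smallskip

\noindent(3) If some non-$\pot(\bG_0)$ set is $\leq^r_B$-below both $\bA_\chi$ and $\bA_{\chi'}$, then the ranges of $\chi$ and $\chi'$ meet. If $\chi'$ is constant, then this also holds with the inverse of $\bA_{\chi'}$ instead of $\bA_{\chi'}$.\smallskip

\noindent(4) For $\varepsilon\in2$, there is a continuous injection $j_\varepsilon:W\to I\times N_\varepsilon$ with $(j_\varepsilon\times j_\varepsilon)^{-1}(\bA_\chi)=\bA_{\chi\circ j_\varepsilon}$.\end{prop}

\pf (1) In the cases (III)-(V), the $k$-th block is not $\pot(\cL_k)$, by Corollary \ref{nonsep}. This is enough, since each set in $\bG$ is in some $\cL_k$.

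In case (II), assume that $A^*_\chi\in\pot(\cD_{n+1})$. Arguing as in Corollary \ref{nonsep} and using Lemma \ref{inv}, we get $j$ such that $A:=A^*_{\chi\circ j}$ is in $\cD_{n+1}$ for the usual topology. So $A=\{\delta\equiv n+1\ ({\rm mod}\ 2)\}$ for some lower semi-continuous $\delta$ with values in $\{0,\ldots,n+1\}$. In particular, $\delta\leq n$ outside $A$, and $\delta\equiv d-1\ ({\rm mod}\ 2)$ on $F$.

Let $e\in F$ with $d(e)=n$. Then $e$ is not in the closed set $E^*_{\chi\circ j}$. As $F$ has empty interior, $e$ is a limit of points outside $A$. Thus $\delta(e)\leq n$, and $\delta(e)\leq n-1$ by parity. By (D), $\delta\leq-1$ on the diagonal, which is absurd.\bigskip

\noindent(2) In case (II), this is Lemma \ref{key} under assumption (iii). In the other cases, let $X_l$ and $Y_l$ be the pre-images of $\{l\}\times2^\omega$ by $u$ and $v$. We may assume that they are clopen. Then $B$ is the union of the sets $B_l:=B\cap(X_l\times Y_l)$, and $B_l$ is reducible to the $l$-th block. We find an injection $\kappa:I\to I$ such that $B_{\kappa(k)}$ satisfies (i) or (ii) of Lemma \ref{key} for the pattern $\fp_k$.\medskip

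\noindent- In case (III), $B$ is $\pot(\bL_0)$ and not $\pot(\bL_0\cap\cL_0)$, so it is not $\pot(\cL_0)$.\smallskip

\noindent- In case (IV), $B_{1-k}$ is $\pot(\cL_k)$ and $B$ is not. By (P), $B_k$ is not $\pot(\cL_k)$. We take $\kappa(k):=k$.\smallskip

\noindent- In case (V), let $\bT\subseteq\bG$ be a Wadge class. Then infinitely many $B_l$'s are not $\pot(\bT)$. Otherwise, as each $B_l$ is $\pot(\bG)$, they would all be in the same class $\pot(\bL_m)$, and so would $B$ by (P). The classes $\cL_k$ and $\bD_{n+4}$ are contained in $\bG$, so we can choose the $\kappa(k)$'s inductively.\medskip

Lemma \ref{key}, with $\bF^k$ as source frame, gives $f_k:2^\omega\to X_{\kappa(k)}$ and $g_k:2^\omega\to Y_{\kappa(k)}$. We set $f(k,x):=f_k(x)$ and $g(k,y):=g_k(y)$. As $\kappa$ is one-to-one, $(f\times g)^{-1}(B)$ is empty outside the diagonal blocks, and $u\circ f$, $v\circ g$ are one-to-one.\bigskip

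\noindent(3) In case (II), we apply Lemma \ref{key} under assumption (iii). In the other cases, we partition the two factors according to the $I$-coordinates of the reducing maps. By (P), the trace of our set on one of the resulting rectangles is not $\pot(\bD_5)$. In particular it is not empty, so it is reducible to one block of $\bA_\chi$ and to one block of $\bA_{\chi'}$. We apply Lemma \ref{key} under assumption (ii), with $\fp:=\fc_1$. In all cases, the last equality of that lemma shows that the ranges meet. For the inverse, we use the mirror frames.\bigskip

\noindent(4) We apply Lemmas \ref{emb}.(a) and \ref{inv} in each block.\eop

\noindent{\bf Proof of Theorem \ref{main}.(b).} In the cases (II)-(V), let $A_\alpha$ be $\bA_\chi$, where $\chi$ is constant with value $\alpha$. The conditions defining $E_\chi$ and $E^*_\chi$ are then closed in $(\alpha,x,y)$, so our family is Borel. By (1), $A_\alpha$ is not $\pot(\bG)$. By (2), $A_\alpha\sqsubseteq^r_cB$ for each non-$\pot(\bG)$ set $B\leq^r_BA_\alpha$. This gives minimality for the four quasi-orders. By (3), the $A_\alpha$'s are pairwise $\leq^r_B$-incomparable.\bigskip

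In case (I), we take the sets of Theorem \ref{old}.(a). Any reduction of $\neg\Delta(2^\omega)$ or $L_0$ is one-to-one, since these sets have pairwise distinct sections in both directions. They also have uncountable sections, so they are not below our sets. By Theorem \ref{old}.(b), our sets are not $\pot(\cD_2)$, and thus not $\pot(\bG)$. They are minimal among the non-$\pot(\bG)$ sets because $\bormone\subseteq\bG$.\bigskip

Finally, let $\bG$ be a non self-dual Wadge class containing the open sets and the closed sets. If $\bG$ contains all the $\bD_n$'s, then (III) holds with $\bL_0=\cG$, and $A_\alpha\in\cG$. Otherwise we may assume that $\bG=\cD_{n+1}$ with $n\geq1$, and we use (I) or (II) with this $n$. If $n=1$, then $A_\alpha\in\bD_2$. If $n\geq2$, then the closed sets
$$F\cup E^*_\chi\supseteq\{d\leq n-1\}\supseteq\ldots\supseteq\{d\leq0\}$$
show that $A_\alpha\in\bD_{n+1}$.\eop

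\noindent{\bf Proof of Theorem \ref{nobasis}.} In the cases (II)-(V), let $\chi:W\to2^\omega$ be continuous and one-to-one, and let $B\leq^r_B\bA_\chi$ be non-$\pot(\bG)$. By (2), $\bA_{\chi'}\sqsubseteq^r_cB$ for some continuous one-to-one $\chi'$. By (1) and (4), $\bA_{\chi'\circ j_0}$ and $\bA_{\chi'\circ j_1}$ are non-$\pot(\bG)$ sets below $B$. The ranges of $\chi'\circ j_0$ and $\chi'\circ j_1$ are disjoint. By (3), $B$ cannot be below both sets, so $B$ is not minimal.\bigskip

In case (I), Theorem \ref{LM} gives a non-$\pot(\bormone)$ Borel set $A$ with no $\leq^r_B$-minimal non-$\pot(\bormone)$ set below it. Indeed, otherwise representatives of the minimal sets would form an antichain basis. By Theorem \ref{old}.(b), no non-$\pot(\bormone)$ set below $A$ is $\pot(\cD_2)$. So the non-$\pot(\bG)$ sets below $A$ are exactly the non-$\pot(\bormone)$ ones, and $A$ is as desired.\bigskip

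The elements of an antichain basis are minimal. Moreover, a $\leq^r_c$-minimal set is $\leq^r_B$-minimal, since a Borel reduction becomes continuous when the topologies of its domain are refined. This gives the last assertion.\eop

\noindent{\bf Proof of Theorem \ref{struct}.} We use Louveau's way of turning a set into a relation, as in [L2]. Let $(A_\alpha)$ be the family obtained above in one of the cases (II)-(V). If we had to replace $\bG$ with $\cG$, then we go back to $\bG$ by taking the complements of the $A_\alpha$'s and the dual of $\bG_0$. Properties (1)-(3) still hold, and both $\bG_0$ and its dual contain the closed sets. The relation
$$\big\{\big((x,0),(y,1)\big)\mid(x,y)\in A_\alpha\big\}$$
on $W\times2$ is a strict partial order. Its union with the diagonal is a partial order, and its symmetrization is a graph. We fix one of these three constructions, and call the result $R_\alpha$. As $A_\alpha\leq^r_BR_\alpha$, $R_\alpha$ is not $\pot(\bG)$.\bigskip

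\noindent$\bullet$ Let $R=(\phi\times\phi)^{-1}(R_\alpha)$ be a non-$\pot(\bG)$ relation on a Polish space $Z$, with $\phi$ Borel. We set $Z_\varepsilon:=\phi^{-1}(W\times\{\varepsilon\})$ and $B:=R\cap(Z_0\times Z_1)$. The trace of $R$ on each of the three other rectangles $Z_\varepsilon\times Z_{\varepsilon'}$ is $\pot(\bormone)$ or equal to the inverse of $B$. By Wadge's lemma, each set in $\bG$ belongs to a Wadge class $\bT$ with $\bormone\subseteq\bT\subseteq\bG$. So (P) shows that $B$ is not $\pot(\bG)$.

Let $f:W\to Z_0$ and $g:W\to Z_1$ be given by (2). We set $\psi(x,0):=f(x)$ and $\psi(y,1):=g(y)$. Then $\psi$ is continuous and $\phi\circ\psi$ is one-to-one, so that $\psi$ is a witness for $R_\alpha\sqsubseteq_cR$.\bigskip

\noindent$\bullet$ Assume that $R_\alpha=(\phi\times\phi)^{-1}(R_\beta)$, with $\phi$ Borel. The trace of $R_\alpha$ on $(W\times\{0\})\times(W\times\{1\})$ is a copy of $A_\alpha$. We cut it into four rectangles according to the second coordinate of $\phi$. By (P), one of the four traces is not $\pot(\bG_0)$. In particular it is not $\pot(\bormone)$, so $\phi$ sends the two sides of this rectangle into different copies of $W$. This trace is therefore below $A_\alpha$, and below $A_\beta$ or its inverse. By (3), $\alpha=\beta$.\eop

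\section{The classes of clopen sets.}

\noindent{\bf Proof of Theorem \ref{main}.(a).} If $\bG\subsetneq\borone$, then each set in $\bG$ is empty or the whole space. A non-$\pot(\bG)$ set then has a non-$\pot(\bG)$ trace on a product of two sets with at most two points, and we get a finite basis.\bigskip

So let $B$ be a non-$\pot(\borone)$ Borel set. Our list of four sets is closed under complements, so we may assume that $B$ is not $\pot(\bormone)$. It is enough to reduce one of the four sets continuously to $B$. Such a reduction is one-to-one, since each of them has pairwise distinct sections in both directions.

In a frame for $\fc_1$, we have $F\setminus H=\Delta(2^\omega)$ and $H=\{(s_n0\gamma,s_n1\gamma)\mid n\in\omega,\ \gamma\in2^\omega\}$, and each finite binary sequence is extended by some $s_n$. By Theorem \ref{test}, we may replace $B$ with a continuous pre-image, and assume that $B\subseteq2^\omega\times2^\omega$ contains $H$ and misses the diagonal.\bigskip

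\noindent{\bf Case 1.} $B$ is meager in some $N_s\times N_s$.\medskip

Choose $n$ with $s\subseteq s_n$. The relation $\{(\gamma,\gamma')\mid(s_n0\gamma,s_n1\gamma')\in B\}$ is reflexive and meager. By Mycielski's theorem (19.1 in [K]), it is the equality on some Cantor set. Thus $\Delta(2^\omega)\leq^r_cB$.\bigskip

\noindent{\bf Case 2.} $B$ is non-meager in each $N_s\times N_s$.\medskip

By the Baire property, we can find an open set $O$ meeting each $N_s\times N_s$, and a decreasing sequence $(O_n)$ of dense open sets, with $O\cap\bigcap_nO_n\subseteq B$. We build a Cantor scheme $(U_t)_{t\in2^{<\omega}}$ of nonempty clopen sets with vanishing diameters such that $U_{t0}\times U_{t1}\subseteq O$, and $U_t\times U_{t'}\subseteq O_n$ for distinct $t,t'\in2^n$. The associated continuous injection $e$ satisfies $(e(x),e(y))\in B$ whenever $x<_{\rm lex}y$.

By Galvin's theorem (19.7 in [K]), there is a Cantor set on which the truth value of $(e(x),e(y))\in B$ is the same for all $x>_{\rm lex}y$. Composing $e$ with an increasing homeomorphism from $2^\omega$ onto this Cantor set, we reduce $L_0$ or $\neg\Delta(2^\omega)$ to $B$.\bigskip

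Finally, none of the four sets is $\pot(\borone)$. Indeed, $\neg\Delta(2^\omega)$ and $L_0$ are not $\pot(\bormone)$, by Theorem \ref{old}.(b).\eop

\section{References.}

\noindent[D]\ \ J. Duparc, {\it Wadge hierarchy and Veblen hierarchy. Part I: Borel sets of finite rank}, J. Symbolic Logic 66 (2001), 56-86

\noindent[K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995

\noindent[K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, {\it Borel chromatic numbers}, Adv. Math. 141 (1999), 1-44

\noindent[Ki-Mo]\ \ T. Kihara and A. Montalb\'an, {\it On the structure of the Wadge degrees of bqo-valued Borel functions}, Trans. Amer. Math. Soc. 371 (2019), 7885-7923

\noindent[L1]\ \ D. Lecomte, {\it Classes de Wadge potentielles et th\'eor\`emes d'uniformisation partielle}, Fund. Math. 143 (1993), 231-258

\noindent[L2]\ \ D. Lecomte, {\it On minimal non-potentially closed subsets of the plane}, Topology Appl. 154 (2007), 241-262

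\noindent[L3]\ \ D. Lecomte, {\it How can we recognize potentially $\bormxi$ subsets of the plane?}, J. Math. Log. 9 (2009), 39-62

\noindent[L4]\ \ D. Lecomte, {\it Potential Wadge classes}, Mem. Amer. Math. Soc. 221, 1038 (2013), arXiv:1002.1455

\noindent[L5]\ \ D. Lecomte, {\it Acyclicity and reduction}, arXiv:1607.04010

\noindent[L-M]\ \ D. Lecomte and B. D. Miller, {\it Basis theorems for non-potentially closed sets and graphs of uncountable Borel chromatic number}, J. Math. Log. 8 (2008), 121-162

\noindent[L-Z]\ \ D. Lecomte and R. Zamora, {\it Injective tests of low complexity in the plane}, arXiv:1507.05015

\noindent[Lo]\ \ A. Louveau, {\it Ensembles analytiques et bor\'eliens dans les espaces produit}, Ast\'erisque 78 (1980)

\noindent[Lo-SR]\ \ A. Louveau and J. Saint Raymond, {\it The strength of Borel Wadge determinacy}, Cabal Seminar 81-85, Lecture Notes in Math. 1333 (1988), 1-30

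\noindent[S-B]\ \ D. A. Spielman and M. B\'ona, {\it An infinite antichain of permutations}, Electron. J. Combin. 7 (2000), N2

\noindent[V]\ \ R. Van Wesep, {\it Wadge degrees and descriptive set theory}, Cabal Seminar 76-77, Lecture Notes in Math. 689 (1978), 151-170

\end{document}
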